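\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof of the Fu--Ren incidence estimates]
{An elementary proof of the Fu--Ren incidence estimates for tubes and balls in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp bound of Fu and Ren for incidences between an $\alpha$-dimensional family of $\delta$-tubes and a $\beta$-dimensional family of $\delta$-balls, for all $0\le\alpha,\beta\le2$. It uses no Fourier analysis and no induction on scales. The main step compares the counting function of the tubes with its own translates, by sliding each of two crossing strips along itself. Two explicit configurations give the matching lower bound.
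\end{abstract}

\maketitle

\section{Introduction}

Fix a scale $0<\delta\le1$. Throughout, $\delta$-balls are discs of radius $\delta$, and $\delta$-tubes are rectangles with sides $\delta$ and $1$. Given a set $P$ of $\delta$-balls and a set $\T$ of $\delta$-tubes, all lying in $[0,1]^2$, we are interested in the size of
\[
I(P,\T)=\#\{(p,t)\in P\times\T : p\cap t\ne\emptyset\}
\]
under spacing conditions of the type introduced by Katz and Tao \cite{KT}.

\begin{defn}\label{def:spacing}
Let $0\le s\le2$ and $K\ge1$. We say that $P$ is a $(\delta,s,K)$-set of balls if, for $\delta\le w\le1$, no ball of radius $w$ contains more than $K(w/\delta)^s$ members of $P$. We say that $\T$ is a $(\delta,s,K)$-set of tubes if, for $\delta\le w\le1$, no $w\times2$ rectangle contains more than $K(w/\delta)^s$ members of $\T$.
\end{defn}

Fu and Ren \cite{FR} found the sharp exponent in this problem. For $0\le\alpha,\beta\le2$, put $a=\min(\alpha,1)$, $b=\min(\beta,1)$, and
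\[
f(\alpha,\beta)=
\begin{cases}
\min(\alpha,\beta)+1, & |\alpha-\beta|\ge1,\\[2pt]
\alpha+\beta-1, & \alpha+\beta\ge3,\\[2pt]
\dfrac{a\alpha+b\beta+ab}{a+b}, & |\alpha-\beta|\le1\text{ and }\alpha+\beta\le3,
\end{cases}
\]
with $f(0,0)=0$. The formulas agree where their ranges overlap. Write $L=\log_2(2/\delta)$. We will prove their main theorem \cite[Theorem 1.4]{FR} in the following form.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $0\le\alpha,\beta\le2$ and $K_\alpha,K_\beta\ge1$. If $P$ is a $(\delta,\beta,K_\beta)$-set of balls and $\T$ is a $(\delta,\alpha,K_\alpha)$-set of tubes, then
\[
I(P,\T)\le CL^{3/2}K_\alpha K_\beta\,\delta^{-f(\alpha,\beta)}.
\]
Conversely, for every $\delta\le\frac1{100}$ there are a $(\delta,\beta,C)$-set of balls and a $(\delta,\alpha,C)$-set of tubes with at least $\delta^{-f(\alpha,\beta)}$ incidences.
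\end{theorem}

Along the way we also obtain their refined estimate \cite[Theorem 1.5]{FR}.

\begin{theorem}\label{refined}
Let $P$ be a $(\delta,\beta,K_\beta)$-set of balls and $\T$ a $(\delta,\alpha,K_\alpha)$-set of tubes. With $c=1/\max(\alpha+\beta-1,2)$ and an absolute constant $C$,
\[
I(P,\T)\le CL^{3/2}\big(\delta^{-1}K_\alpha K_\beta\big)^c\big(|P||\T|\big)^{1-c}.
\]
\end{theorem}

The statements in \cite{FR} follow because $L^{3/2}\le C_\eps\delta^{-\eps}$ for every $\eps>0$.

The difficult range is $\alpha,\beta>1$. There, Fu and Ren quote a version of the Fourier analytic high-low inequality of Guth, Solomon, and Wang \cite{GSW} and induct on the scale. Several other approaches have appeared since. Bright, Fu, and Ren \cite[Section 3]{BFR} replace the induction by a decomposition in frequency and direction, and lose at most one logarithm in Theorem \ref{refined}. Orponen \cite{Orp} derives an $\eps$-free inequality for Riesz energies from the Sobolev smoothing of the $X$-ray transform. Yi \cite{Yi} proves its analogue for translates of a curve using stationary phase; for the parabola, the change of variables in \cite[Section 2]{OPP} turns this into a statement about lines.

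The work closest to ours is Roth's method for the Heilbronn triangle problem \cite{Roth}, in the form given by Cohen, Pohoata, and Zakharov \cite[Section 3]{CPZ}. It also avoids the Fourier transform. It compares every tube with a thicker one, using an incidence count smoothed by two mollifiers and an almost orthogonality estimate with second order cancellation. From this method we take the use of the parallelogram in which two strips cross, the telescoping sum over scales, and the $L^2$ bound for the density of the balls.

Our simplification is to translate the tubes instead of changing their scale. If two strips cross, then every vector is the difference of two vectors parallel to them. Hence moving one strip relative to the other amounts to sliding each strip along itself, which does not change it. This shows in a few lines that the function counting the tubes through a point is nearly invariant under small translations (Lemma \ref{shift}). A square is the union of four translates of a square half its size, so we can then inflate the balls one dyadic step at a time. The only analytic tool is the Cauchy--Schwarz inequality, and the only geometric fact (Lemma \ref{strips}) is one that is needed anyway when $\min(\alpha,\beta)\le1$.

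Section \ref{sec:con} contains the examples. Sections \ref{sec:comb} and \ref{sec:trans} contain the upper bounds for small and for large exponents. These three sections use the coordinates described below, and Section \ref{sec:proof} returns to balls and tubes.

\vspace{3mm}
\noindent\textbf{Notation.}
We put $D=\delta^{-1}$. The constants implied by $\lesssim$ and $O(\cdot)$ are absolute. A point $q=(m,h)$ represents the line $y=mx-h$. We call $p=(x,y)$ and $q=(m,h)$ \emph{incident} if
\[
|y+h-mx|\le3\delta,
\]
and $J(X,Y)$ is the number of incident pairs in $X\times Y$. Note that $J(X,Y)=J(Y,X)$.

A \emph{$(\delta,s,K)$-set of points} is a finite family in $[-3,3]^2$, with repetitions allowed, that has at most $K(rD)^s$ members in any ball of radius $r\ge\delta$. Such a family has $\lesssim KD^s$ members. Up to a constant factor in $K$, it is enough to test radii $r\le1$.

\section{Constructions}\label{sec:con}

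For each $(\alpha,\beta)$ we construct a $(\delta,\beta,O(1))$-set of points $X$ and a $(\delta,\alpha,O(1))$-set of points $Y$, both without repetitions, such that $J(X,Y)\ge D^{f(\alpha,\beta)}$. By symmetry we may assume $\alpha\le\beta$. We may also assume $\beta\le\alpha+1$, since the example for $(\alpha,\alpha+1)$ serves for every larger $\beta$.

For $0<\rho\le1$, let $E(\rho)=\rho\Z\cap[0,1)$. This set has at least $1/\rho$ elements.

\subsection{Construction 1}
Suppose $\alpha\le\beta\le\alpha+1$ and $\alpha+\beta\le3$. Define
\[
\gamma=\frac{a+\beta-\alpha}{a+b},\qquad \theta=\delta^\gamma,\qquad \ell=\delta^{1-\gamma},
\]
taking $\gamma=1$ if $\alpha=\beta=0$. Then $\theta\ell=\delta$ and
\begin{equation}\label{eq:f}
f(\alpha,\beta)=\alpha+\gamma b=\beta+(1-\gamma)a.
\end{equation}
Since $0\le b-a\le\beta-\alpha\le b$, we have $\frac12\le\gamma\le1$. We also have $\gamma\ge\beta-b$. This is trivial if $\beta\le1$. If $\alpha\le1<\beta$, then $\gamma=\frac{\beta}{1+\alpha}\ge\frac\beta2\ge\beta-1$. If $\alpha>1$, then $\gamma=\frac{1+\beta-\alpha}2\ge\beta-1$ because $\alpha+\beta\le3$. Therefore
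\begin{equation}\label{eq:order}
\delta\le\theta\le\ell\le\ell^b\le1\qquad\text{and}\qquad\theta\le\delta^{\beta-b}.
\end{equation}

We use the bundles of \cite[Construction 1]{FR}, each of which consists of points along a segment of length $\ell$ and lines within angle $\theta$ of that segment. We place the segments tangent to the parabolas $y=x^2/2+\tau$, as suggested by the correspondence between lines and parabolas in \cite{OPP}. Explicitly, let
\[
X=\Big\{\Big(s+\xi,\ \frac{s^2}2+s\xi+\tau\Big)\Big\},\qquad
Y=\Big\{\Big(s+\eta,\ \frac{s^2}2+s\eta-\tau\Big)\Big\},
\]
where the parameters range over
\[
s\in E(\ell^b),\qquad \tau\in E(\delta^{\beta-b}),\qquad
\xi\in\ell\cdot E(\theta^b),\qquad \eta\in\theta\cdot E(\ell^a).
\]
Both sets lie in $[-3,3]^2$. Different parameters give different points, because $0\le\xi,\eta<\ell^b$. For a point of $X$ and a point of $Y$ with the same $(s,\tau)$, we have $|y+h-mx|=\xi\eta\le\delta$. Hence
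\[
J(X,Y)\ge\ell^{-b}D^{\beta-b}\theta^{-b}\ell^{-a}=D^\beta\ell^{-a}=D^{f(\alpha,\beta)}.
\]

To check the spacing, we count the points of $X$ in a ball of radius $r\in[\delta,1]$. The first coordinate leaves $\lesssim1+r\ell^{-b}$ choices for $s$. Given $s$, it leaves
\[
\lesssim1+\frac{\min(r,\ell)}{\ell}\,\theta^{-b}\lesssim\big(D\min(r,\ell)\big)^b
\]
choices for $\xi$; here we used $x\le x^b$ for $0<x\le1$. Given $s$ and $\xi$, the second coordinate leaves $\lesssim1+rD^{\beta-b}$ choices for $\tau$. The count for $Y$ is the same, with $\lesssim(D\min(r,\theta))^a$ choices for $\eta$. Writing $G(r)=(1+r\ell^{-b})(1+rD^{\beta-b})$, it suffices to show that
\[
G(r)\big(D\min(r,\ell)\big)^b\le4(rD)^\beta,\qquad
G(r)\big(D\min(r,\theta)\big)^a\le4(rD)^\alpha.
\]

The first inequality follows from
\[
(1+r\ell^{-b})\min(r,\ell)^b\le r^b+r\le2r^b,\qquad 1+rD^{\beta-b}\le2(rD)^{\beta-b}.
\]
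The second holds for $r\le\theta$, where $G(r)\le4$ by \eqref{eq:order}. It holds for $r=1$, where the left side is at most $4D^{\beta-\gamma b+(1-\gamma)a}=4D^\alpha$ by \eqref{eq:f}. It then holds for all $r\in[\theta,1]$, because $r^{-\alpha}G(r)$ is a convex function of $\log r$.

\subsection{Construction 2}
Suppose $\alpha+\beta\ge3$, so that $\alpha,\beta\ge1$. Take unions of columns:
\[
X=E(\delta^{\beta-1})\times(\delta\Z\cap[-1,1]),\qquad Y=E(\delta^{\alpha-1})\times E(\delta).
\]
A ball of radius $r\in[\delta,1]$ contains $\lesssim(1+rD^{\beta-1})\,rD\lesssim(rD)^\beta$ points of $X$, and likewise $\lesssim(rD)^\alpha$ points of $Y$. For every $(m,h)\in Y$ and $x\in E(\delta^{\beta-1})$, the number $mx-h$ is within $\delta$ of some $y\in\delta\Z\cap[-1,1]$. Hence $J(X,Y)\ge D^{\beta-1}|Y|\ge D^{\alpha+\beta-1}$.

\section{Combinatorial upper bound}\label{sec:comb}

In this section and the next, $X$ is a $(\delta,\beta,K_\beta)$-set of points and $Y$ is a $(\delta,\alpha,K_\alpha)$-set of points. Let $\Omega=[-5,5]^2$. For $q=(m,h)$ and $q'$ in $Y$, define
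\[
S_q=\{(x,y)\in\R^2:|y+h-mx|\le5\delta\},\qquad d(q,q')=\delta+|q-q'|.
\]
We have $\delta\le d(q,q')\le10$. For fixed $q$, at most $K_\alpha(2rD)^\alpha$ members $q'$ satisfy $r\le d(q,q')<2r$. Summing over the $O(L)$ relevant values $r=2^j\delta$ gives
\begin{equation}\label{eq:energy}
\sum_{q'\in Y}d(q,q')^{-\alpha}\lesssim LK_\alpha D^\alpha.
\end{equation}

The next lemma is the standard fact behind C\'ordoba's argument \cite{Cor}.

\begin{lemma}\label{strips}
Let $q=(m,h)$ and $q'=(m',h')$ belong to $Y$, and write $d=d(q,q')$. Suppose that $S_q\cap S_{q'}$ meets $\Omega$.
\begin{enumerate}
\item[(a)] The set $S_q\cap S_{q'}\cap\Omega$ lies in an $O(\delta)\times O(\delta/d)$ rectangle.
\item[(b)] If $d\ge22\delta$, then $|m-m'|\ge d/12$, and all of $S_q\cap S_{q'}$ lies in such a rectangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $(x,y)\in S_q\cap S_{q'}$ satisfies $|(h-h')-(m-m')x|\le10\delta$. Applying this at a point with $|x|\le5$ gives $d\le6|m-m'|+11\delta$. If $d\ge22\delta$, it follows that $|m-m'|\ge d/12$. The first inequality then confines $x$ to an interval of length $O(\delta/d)$. Since $|m|\le3$, this proves (b). If $d<22\delta$, then (a) holds because $S_q\cap\Omega$ lies in an $O(\delta)\times O(1)$ rectangle.
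\end{proof}

The rectangle in (a) can be covered by one ball of radius $O(\delta/d)$, and also by $O(1/d)$ balls of radius $\delta$. Using the first cover if $\beta\le1$ and the second otherwise, we get
\begin{equation}\label{eq:common}
\#\{p\in X: p\text{ is incident to both }q\text{ and }q'\}\lesssim K_\beta\,d(q,q')^{-b}.
\end{equation}
The case $q=q'$ gives
\begin{equation}\label{eq:trivial}
J(X,Y)\lesssim K_\beta D|Y|.
\end{equation}

The following proof uses the same double count as \cite[Section 3]{FR}, with a single threshold in place of H\"older's inequality.

\begin{theorem}\label{small}
If $\alpha\le b$ and $\delta\le\theta\le1$, then
\[
J(X,Y)\lesssim K_\alpha(\theta D)^\alpha|X|+LK_\beta\theta^{-b}|Y|.
\]
\end{theorem}

\begin{proof}
Put $M=K_\alpha(\theta D)^\alpha$, and call $p\in X$ rich if it is incident to more than $2M$ members of $Y$. The other points contribute at most $2M|X|$ incidences.

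Fix $q\in Y$, and let $N$ be the number of rich points incident to $q$. At most $M$ members of $Y$ lie within distance $\theta$ of $q$. So each of these $N$ points is incident to at least $M$ members $q'$ with $d(q,q')>\theta$. By \eqref{eq:common} and \eqref{eq:energy},
\begin{align*}
MN&\lesssim K_\beta\sum_{q':\,d(q,q')>\theta}d(q,q')^{-b}\\
&\le K_\beta\theta^{\alpha-b}\sum_{q'\in Y}d(q,q')^{-\alpha}\lesssim LK_\beta\theta^{-b}M.
\end{align*}
Divide by $M$ and sum over $q$.
\end{proof}

\section{Upper bound by translation}\label{sec:trans}

\subsection{A translation estimate}
Let $\varphi(z)=\max\big(0,\,1-\operatorname{dist}(z,[-4,4]^2)\big)$. This function is $1$-Lipschitz, equals $1$ on $[-4,4]^2$, and vanishes outside $\Omega$. Put
\[
F_q=\varphi\,\mathbf 1_{S_q},\qquad F=\sum_{q\in Y}F_q.
\]

\begin{lemma}\label{shift}
Suppose $1\le\alpha\le2$. If $r\ge\delta$ and $v\in\R^2$ satisfies $|v|\le r$, then
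\[
\|F-F(\cdot+v)\|_2^2\lesssim LK_\alpha|Y|\,\delta\,(rD)^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
Since $F$ and $F(\cdot+v)$ have the same norm, the left side equals $2\sum_{q,q'\in Y}\Delta(q,q')$, where
\[
\Delta(q,q')=\int F_q(z)F_{q'}(z)\,dz-\int F_q(z)F_{q'}(z+v)\,dz.
\]
We claim that, with $d=d(q,q')$ and an absolute constant $C$,
\begin{equation}\label{eq:pair}
\Delta(q,q')\le C\,\frac{\delta^2}{d}\,\min\Big(1,\frac rd\Big).
\end{equation}
The second integral is nonnegative. The first is zero unless $S_q\cap S_{q'}$ meets $\Omega$, and in that case it is $O(\delta^2/d)$ by Lemma \ref{strips}(a). So we may assume that $S_q\cap S_{q'}$ meets $\Omega$ and that $d\ge22r$.

By Lemma \ref{strips}(b), the two slopes differ by at least $d/12$, and both lie in $[-3,3]$. We can therefore write $v=u'-u$, where $u$ is parallel to $S_q$, $u'$ is parallel to $S_{q'}$, and $|u|,|u'|\lesssim r/d$. Replace $z$ by $z+u$ in the second integral. Since $S_q-u=S_q$ and $S_{q'}-u'=S_{q'}$, that integral becomes
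\[
\int F_q(z+u)F_{q'}(z+u')\,dz=\int_{S_q\cap S_{q'}}\varphi(z+u)\varphi(z+u')\,dz.
\]
Consequently
\[
\Delta(q,q')=\int_{S_q\cap S_{q'}}\big(\varphi(z)^2-\varphi(z+u)\varphi(z+u')\big)\,dz.
\]
The integrand is at most $|u|+|u'|\lesssim r/d$, and the domain has area $O(\delta^2/d)$ by Lemma \ref{strips}(b). This proves \eqref{eq:pair}.

As $0\le\alpha-1\le1$, we have $\min(1,r/d)\le(r/d)^{\alpha-1}$. Thus $\Delta(q,q')\le C\delta^2r^{\alpha-1}d^{-\alpha}$, and summing with \eqref{eq:energy} proves the lemma.
\end{proof}

\subsection{The upper bound for $J(X,Y)$}

\begin{theorem}\label{large}
For all $0\le\alpha,\beta\le2$, with $c=1/\max(\alpha+\beta-1,2)$,
\[
J(X,Y)\lesssim L^{3/2}(DK_\alpha K_\beta)^c\big(|X||Y|\big)^{1-c}.
\]
\end{theorem}

\begin{proof}
If $\alpha+\beta<3$, increase the exponents within $[0,2]$ until their sum is $3$. This weakens the hypotheses and does not change $c$. So we may assume $\alpha+\beta\ge3$, and then $\alpha\ge1$ and $1/c=\alpha+\beta-1$. Write $A=DK_\alpha K_\beta$ and $N=|X||Y|$. We may assume $N\ge A$, since otherwise $J(X,Y)\le N\le A^cN^{1-c}$.

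For $r\ge\delta$, let $Q(p,r)=p+[-\frac r2,\frac r2]^2$, and put
\[
g_r=r^{-2}\sum_{p\in X}\mathbf 1_{Q(p,r)},\qquad B(r)=\int g_rF.
\]
If $p$ and $q$ are incident, then $F_q=1$ on $Q(p,\delta)$. On the other hand, a strip $S_q$ meets a square $Q(p,r)$ in area at most $10\delta r$. Hence
\begin{equation}\label{eq:ends}
J(X,Y)\le B(\delta)\qquad\text{and}\qquad B(r)\le\frac{10N}{rD}.
\end{equation}

The square $Q(p,2r)$ is tiled by the four squares $Q(p,r)+v$ with $v=(\pm\frac r2,\pm\frac r2)$. Therefore
\[
B(r)-B(2r)=\frac14\sum_v\int g_r(z)\big(F(z)-F(z+v)\big)\,dz.
\]
The spacing of $X$ gives $\|g_r\|_2^2\le\|g_r\|_1\|g_r\|_\infty\le|X|\,r^{-2}K_\beta(rD)^\beta$. By Cauchy--Schwarz and Lemma \ref{shift},
\[
|B(r)-B(2r)|\lesssim(LAN)^{1/2}(rD)^{(\alpha+\beta-3)/2}.
\]
We add these inequalities for $r=2^j\delta$, $0\le j<n$, and use \eqref{eq:ends}. For every integer $n\ge0$, this gives
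\[
J(X,Y)\lesssim2^{-n}N+n\,(LAN)^{1/2}\,2^{n(\frac1{2c}-1)}.
\]
As in \cite{BFR}, we stop where the two terms balance: choose $n$ with $2^n\le(N/A)^c<2^{n+1}$. Then $n\lesssim L$, because $N\lesssim K_\alpha K_\beta D^4$. Both terms are now $\lesssim L^{3/2}A^cN^{1-c}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{refined}}\label{sec:proof}

\subsection{Passing between tubes and points}
We translate the unit square so that it becomes $[-\frac12,\frac12]^2$.

\begin{lemma}\label{dictionary}
\textup{(a)} Let $P$ be a $(\delta,\beta,K_\beta)$-set of balls and $\T$ a $(\delta,\alpha,K_\alpha)$-set of tubes. Then there are a $(\delta,\beta,4K_\beta)$-set of points $X$ and a $(\delta,\alpha,36K_\alpha)$-set of points $Y$ with $|X|\le|P|$, $|Y|\le|\T|$, and $I(P,\T)\le2J(X,Y)$.

\textup{(b)} Let $\delta\le\frac1{100}$. Let $X$ be a $(\delta,\beta,K_\beta)$-set of points and $Y$ a $(\delta,\alpha,K_\alpha)$-set of points, both without repetitions. Then there are a $(\delta,\beta,O(K_\beta))$-set of balls $P$ and a $(\delta,\alpha,O(K_\alpha))$-set of tubes $\T$ with $I(P,\T)\ge J(X,Y)$.
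\end{lemma}

\begin{proof}
(a) After exchanging the coordinates if necessary, at least half of the incidences involve tubes whose axis is a line $y=mx-h$ with $|m|\le1$. Such an axis meets the square, so $|h|\le1$. Let $Y$ list the pairs $(m,h)$ of these tubes, and let $X$ list the centers of the balls. If a ball meets one of these tubes, then its center is within $\frac32\delta$ of the axis, so $|y+h-mx|\le\frac32\sqrt2\,\delta\le3\delta$. Hence $I(P,\T)\le2J(X,Y)$.

The conditions of Definition \ref{def:spacing} extend to $w>1$, since the square fits in a ball of radius $1$ and in a $1\times2$ rectangle. Let $r\ge\delta$. The $\delta$-balls centered in a given ball of radius $r$ lie in a ball of radius $2r$. The tubes with $(m,h)$ within $r$ of a given $(m_0,h_0)$ lie in the part of the square where $|y+h_0-m_0x|\le3r$, and so in a $6r\times2$ rectangle. This gives the spacing of $X$ and $Y$.

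(b) Let $\lambda=\frac1{30}$, and apply to $X$ and $Y$ the invertible affine maps
\[
(\tilde x,\tilde y)=\big(\lambda x,\ \lambda^2y+\tfrac14\lambda x\big),\qquad
(\tilde m,\tilde h)=\big(\tfrac14+\lambda m,\ \lambda^2h\big).
\]
They satisfy $\tilde y+\tilde h-\tilde m\tilde x=\lambda^2(y+h-mx)$. Moreover $|\tilde x|,|\tilde y|,|\tilde h|\le0.1$ and $0.15\le\tilde m\le0.35$. Let $P$ consist of the $\delta$-balls with centers $(\tilde x,\tilde y)$, and let $\T$ consist of the $\delta$-tubes with centers $(0,-\tilde h)$ and slopes $\tilde m$. These all lie in the square: a tube has height at most $\tilde m+\delta$ and horizontal width $(1+\tilde m\delta)/\sqrt{1+\tilde m^2}\le1$. For an incident pair in $X\times Y$, the point $(\tilde x,\tilde m\tilde x-\tilde h)$ lies in both the ball and the tube. Hence $I(P,\T)\ge J(X,Y)$.

The spacing of $P$ follows from that of $X$, because the affine map is fixed. If a tube lies in a $w\times2$ rectangle, then its axis makes an angle $O(w)$ with the long side, and so passes within $O(w)$ of every point of the rectangle. Thus two tubes of $\T$ in the same rectangle have slopes and intercepts that differ by $O(w)$. The spacing of $\T$ now follows from that of $Y$.
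\end{proof}

\subsection{Conclusion of the proofs}
Theorem \ref{refined} follows at once from Lemma \ref{dictionary}(a) and Theorem \ref{large}.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound follows from Section \ref{sec:con} and Lemma \ref{dictionary}(b).

For the upper bound, by Lemma \ref{dictionary}(a) it suffices to prove that
\[
J(X,Y)\lesssim L^{3/2}K_\alpha K_\beta D^{f(\alpha,\beta)}
\]
for a $(\delta,\beta,K_\beta)$-set of points $X$ and a $(\delta,\alpha,K_\alpha)$-set of points $Y$. Since $J$ and $f$ are symmetric, we may assume $\alpha\le\beta$. We use $|X|\lesssim K_\beta D^\beta$ and $|Y|\lesssim K_\alpha D^\alpha$ in each of three cases.
\begin{itemize}
\item If $\alpha\ge1$, then Theorem \ref{large} gives the bound with exponent $c+(1-c)(\alpha+\beta)$. This is $\frac{\alpha+\beta+1}2$ when $\alpha+\beta\le3$ and $\alpha+\beta-1$ otherwise, so it equals $f(\alpha,\beta)$.

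\item If $\alpha<1$ and $\beta\ge\alpha+1$, then \eqref{eq:trivial} gives $J(X,Y)\lesssim K_\alpha K_\beta D^{\alpha+1}$.

\item If $\alpha<1$ and $\beta<\alpha+1$, then $a=\alpha\le b$ and $\alpha+\beta<3$. Theorem \ref{small}, with the angle $\theta=\delta^\gamma$ of Construction 1, gives
\[
J(X,Y)\lesssim LK_\alpha K_\beta\big(D^{\beta+(1-\gamma)a}+D^{\alpha+\gamma b}\big).
\]
Both exponents equal $f(\alpha,\beta)$ by \eqref{eq:f}.\qedhere
\end{itemize}
\end{proof}

\end{document}
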